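\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SL}{\mathrm{SL}_2(\F_3)}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}[1]{\mathtt{#1}}

\title{The real quotients of the Cartwright--Steger surface are standard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stipsicz and Szab\'o proved that the quotient $Y$ of the Cartwright--Steger
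surface $X$ by complex conjugation is homeomorphic to
$\CP^2\#(S^1\times S^3)$. We prove that it is diffeomorphic to this manifold.
We also show that the quotient of $X$ by its full symmetry group $S_3$ is PL
homeomorphic to $\CP^2/\Z_3$, so that a triple cover of $X$ is an
$S_3$-branched cover of the standard $\CP^2$. Both proofs use a decomposition
of $X$ into $36$ cross-polytopes.
\end{abstract}

\maketitle

\section{Introduction}

Apart from the fake projective planes, there is exactly one smooth compact
quotient of the complex two-ball with Euler characteristic $3$, the
\emph{Cartwright--Steger surface} $X$ \cite{PY,CS}. It has $b_1(X)=2$, and
Borisov and Yeung \cite{BY} found equations for it with rational coefficients.
Thus $X$ has a real structure, and one can ask for the analogue of the theorem
of Kuiper and Massey \cite{Kuiper,Massey} that $\CP^2$ modulo conjugation is
the standard four-sphere.

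Stipsicz and Szab\'o \cite{SS} showed that the holomorphic and antiholomorphic
automorphisms of $X$ form a group $S_3$. For each of its three antiholomorphic
involutions $c$, they proved that $Y=X/\langle c\rangle$ is homeomorphic to
$\CP^2\#(S^1\times S^3)$. Their proof uses the Freedman--Quinn classification,
which does not see the smooth structure. Akhmedov and Yeung \cite{AY} studied
the branch surface in $Y$. They left open the smooth type of $Y$, and even the
existence of a smooth sphere of square $+1$ in it. Baykur, Stipsicz and
Szab\'o \cite{BSS} constructed a Lefschetz fibration that is expected to be the
Albanese fibration of $X$ and found its real quotient, again up to
homeomorphism. A description of $X$ by braid monodromy is given in \cite{SS2}.

In this paper we determine the smooth structure of $Y$, and also the quotient
of $X$ by the whole group. Let $\Z_3$ act on $\CP^2$ by
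$\operatorname{diag}(1,\omega,\omega^2)$, where $\omega=e^{2\pi i/3}$.

\begin{theorem}\label{thm:main}
Let $X$ be the Cartwright--Steger surface.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every antiholomorphic involution $c$ of $X$, the four-manifold
$Y=X/\langle c\rangle$ is diffeomorphic to $\CP^2\#(S^1\times S^3)$.
\item The quotient $X/S_3$ is PL homeomorphic to $\CP^2/\Z_3$.
\end{enumerate}
\end{theorem}

These are all the quotients of $X$ by groups containing an antiholomorphic
map. They give the following branched covers of standard manifolds.

\begin{corollary}\label{cor:covers}
For every $n\geq1$, an unbranched cyclic $n$-fold cover of $X$ has a real
structure with quotient diffeomorphic to $(\#_n\CP^2)\#(S^1\times S^3)$.
Moreover, a connected unbranched triple cover $X'$ of $X$ has an $S_3$-action
by holomorphic and antiholomorphic maps for which $X'/S_3$ is PL homeomorphic,
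hence diffeomorphic, to $\CP^2$.
\end{corollary}

\begin{remark}
Part (a) was announced without proof in \cite[Remark~1.3]{SS}, with a reference
to a paper in preparation that we have not seen. We know of no earlier
statement of part (b). Part (a) shows that the $+1$-sphere sought in \cite{AY}
exists, and that the homotopy $\CP^2$'s obtained there by circle surgery are
standard.
\end{remark}

We first cut $X$ into $36$ cross-polytopes, guided by the congruence
description of its lattice due to Cartwright and Steger \cite[\S1.6]{CKY}. On
the quotient $Y$ we write down a PL circle-valued Morse function in the sense of
Bestvina and Brady \cite{BB}; such functions were used for real hyperbolic
four-manifolds by Battista and Martelli \cite{BM}. Ours has a single critical
point, and we contract its belt circle inside the level set. Since
$\pi_1(Y)\cong\Z$, the level set is then simply connected, and the theorems of
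Perelman and Gordon--Luecke give (a). Part (b) follows from an explicit
collapse. All new finite calculations are tabulated and can be checked by hand.

\section{A combinatorial model of $X$ and its real structure}\label{sec:model}

We use the following known facts. Section numbers in \cite{CKY} refer to its
arXiv version.

\begin{theorem}\label{thm:input}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item \cite[\S1]{CKY} There is a ball quotient orbifold $\cO$, of orbifold
Euler characteristic $1/288$, whose underlying variety is $\CP^2$ modulo
permutations of the coordinates $X_0,X_1,X_2$. Its orbifold curves are the
images $D_A$ of $X_0=X_1$ and $D_B$ of $X_0=0$, of weights $3$ and $4$. Its
remaining special points are
\[
[1:1:1],\quad[1:0:0],\quad[1:1:0],\quad[1:-1:0],\quad[1:\omega:\omega^2],
\]
with local groups of orders $24,288,12,8,3$. The last one is an $A_2$ point.
\item \cite{PY,CS,BY,CKY} The surface $X$ is the only smooth compact ball
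quotient with $\chi=3$ and $b_1>0$. Its holomorphic automorphism group has
order three, with three fixed points of type $\frac13(1,1)$ and six of type
$\frac13(1,2)$.
\item \cite{SS} The holomorphic and antiholomorphic automorphisms of $X$ form a
group $S_3$. The quotient $Y$ is a closed oriented smooth four-manifold with
$\pi_1(Y)\cong\Z$, $\chi(Y)=1$ and signature $1$.
\end{enumerate}
\end{theorem}

\subsection{The orbifold as a quotient of the cross-polytope}

Let $Z\subset\R^4$ be the cross-polytope. Label its eight vertices by the
nonzero vectors of $\F_3^2$, with opposite vectors at opposite vertices. Then
$\mathrm{GL}_2(\F_3)$ acts linearly on $Z$. The eight triangles
$(x,y,-x-y)$ with $\det(x,y)=1$, oriented in this order, are the \emph{mirror
triangles}. The other $24$ triangles are \emph{ordinary}. Every facet contains
exactly one mirror triangle. With $d=y-x$, the two facets containing
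$(x,y,-x-y)$ have fourth vertex $d$ or $-d$, and we call them \emph{positive}
and \emph{negative}. Let $Z/{\sim}$ be obtained from $Z/\SL$ by identifying
these two facets through the affine map that fixes their mirror triangle.

\begin{lemma}\label{lem:orbifold}
There is a semialgebraic homeomorphism $Z/{\sim}\to\cO$ with the following
properties. The center of $Z$, the vertices, and the centers of the mirror
triangles, of the edges and of the ordinary triangles go to the five special
points, in this order. The mirror triangles go onto $D_B$, and the fixed planes
of the elements of order three go onto $D_A$. The elements of determinant $-1$
induce complex conjugation.
\end{lemma}

\begin{proof}
Put $X_k=z_k^2$. Then $\cO$ is the quotient of the projective $z$-plane by the
signed permutations. The orbit of $[1:1:1]$ has four points. In the chart
$z_0+z_1+z_2=1$, the Fubini--Study Dirichlet region of $[1:1:1]$ is the convex
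body
\[
\Omega=\{z\mid z_0,z_1,z_2\in\Delta\},\qquad
\Delta=\{w\in\C\mid |2w-1|\leq1\}.
\]
Let $\Omega_k^\pm$ be the part of $\partial\Omega$ where $z_k$ lies on the upper
or lower half of $\partial\Delta$. The sign change $\iota_k$ of $z_k$ exchanges
$\Omega_k^+$ and $\Omega_k^-$ and fixes the disc $z_k=0$. The space $\cO$ is the
quotient of $\Omega$ by these pairings and the permutations.

The slice $z_2=w$ of $\Omega_2^+$ is the lens $z_0\in\Delta\cap(\Delta-w)$. Its
corners are $z_0=0$ and $z_1=0$, its sides lie on $\Omega_0^-$ and $\Omega_1^-$,
and it shrinks to a point as $w\to1$. The chord $z_0/z_1\geq0$ cuts it into
halves, which the transposition $(01)$ exchanges by a half-turn. The halves
adjacent to $\Omega_0^-$ sweep out a tetrahedron $T^+$. Its vertices are the
coordinate points $e_0,e_1,e_2$ and $b=(e_0+e_1)/2$. The tetrahedron
$T^-=\iota_2T^+$ has the same base $be_0e_1$ and is adjacent to $\Omega_1^+$.
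The cones over $T^\pm$ from the center of $\Omega$ form a fundamental domain
for the permutations. In each tetrahedron the faces $be_0e_2$ and $be_1e_2$ are
identified. The face $e_0e_1e_2$ of $T^+$ is identified with that of $T^-$ by
$e_0\mapsto e_2\mapsto e_1\mapsto e_0$.

Now let $\beta$ be the center of the mirror triangle $(x,y,-x-y)$. The cones
over the tetrahedra $(\beta,x,y,\pm d)$ form a fundamental domain for $\SL$ on
$Z$. Their faces are identified by the rotation about the axes $(\beta,\pm d)$
and by the matrix with $x\mapsto-d$, $d\mapsto y$, $y\mapsto x$. So the two
gluing patterns agree under $(\beta,x,y,\pm d)\mapsto(b,e_0,e_1,e_2)$. Complex
conjugation followed by $(01)$ exchanges $T^+$ with $T^-$ and $e_0$ with $e_1$,
which matches the matrix exchanging $x$ and $y$. Bisect the tetrahedra along
$|z_0|=|z_1|$ and extend the correspondence over the skeleta by coning. This
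gives the homeomorphism. Finally, inside $\Omega$ the equation $X_j=X_k$ means
$z_j=z_k$, because nonzero points of $\Delta$ have positive real part. The
claims about the curves and special points follow.
\end{proof}

\subsection{The cover of degree $864$}

Regard $\F_{729}$ as a three-dimensional space over $\F_9=\F_3(i)$, with
Hermitian form $\langle v,w\rangle=\operatorname{Tr}_{\F_{729}/\F_9}(vw^{27})$.
A \emph{point} is a non-isotropic line; there are $63$ points. A \emph{frame}
is a basis $(m,x,y)$, up to a common scalar, in which $x,y$ are isotropic and
orthogonal to $m$, and $\langle x,y\rangle=i\langle m,m\rangle$. The projective
unitary group $\cG$, of order $6048$, acts simply transitively on frames.

To a frame we attach a \emph{cell}: a copy of $Z$ whose vertex $(a,b)$ is
labelled by the point $[m+ax+by]$. Frames that differ by $\SL$ give the same
cell. Put $d=y-x$. The \emph{pole} $n=m-id$ is orthogonal to $m+x$ and $m+y$.
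The unitary reflection $\rho$ with $\rho(n)=in$ therefore fixes the labels of
the mirror triangle $(x,y,-x-y)$, and it sends $m-d$ to $i(m+d)$. Glue the
positive facet at this triangle to the negative facet of the $\rho$-image of
the cell, matching the labels. We obtain a complex $\cK$ with $\cK/\cG=\cO$.

\begin{lemma}\label{lem:stabilizers}
The stabilizers in $\cG$ of a cell, a vertex, a mirror triangle, an edge and an
ordinary triangle of $\cK$ have orders $24,96,12,8,3$. Vertices, edges and
triangles are determined by their labels.
\end{lemma}

\begin{proof}
The stabilizer of a cell is $\SL$. An element fixing two adjacent labels is a
power of the corresponding reflection $\rho$, and an element fixing the three
labels of an ordinary triangle is trivial. No element transposes two labels
$p,q$ of a triangle $pqr$, because
$\langle p,q\rangle\langle q,r\rangle\langle r,p\rangle\notin\F_3$. On the other
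hand, the identifications in $Z/{\sim}$ reverse the edges and rotate the
triangles. So edges and triangles have the stated stabilizers, and these are
the full stabilizers of their sets of labels.

The stabilizer of a point $p$ is the unitary group of $p^\perp$, of order $96$.
The stabilizer of a vertex labelled $p$ contains the reflections of the three
mirror triangles at this vertex in one cell. Their poles are distinct and are
permuted cyclically, so they are pairwise non-orthogonal in $p^\perp$. The
reflections therefore generate the projective unitary group $S_4$ of $p^\perp$.
Hence the group they generate contains the special unitary group, which is
isomorphic to $\SL$. As they have determinant $i$, they generate the whole
unitary group.
\end{proof}

A \emph{coloring} of a cell assigns elements of $\Z_3$ to its edges, so that
opposite edges of each facet have the same color and the color increases by one
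along the boundary of each mirror triangle. Each cell has three colorings, and
the color of any one edge determines the coloring. Gluing colored cells along
equally colored facets gives a triple cover $\widehat\cK\to\cK$, unbranched away
from the vertices. It is totally branched at the vertices. Indeed, pass around a
vertex through the mirror triangles that share one pole. The color changes by
one at each step, and the number of steps is a power of two, since the
stabilizer of two orthogonal points has order $16$.

Let $\theta\in\F_{27}$ satisfy $\theta^3=1-\theta-\theta^2$, and put
$\zeta=-\theta+i\theta^5$. These elements have orders $13$ and $7$. Every line
has the form $n_k=[\theta^n\zeta^k]$ with $n\in\Z_{13}$ and $k\in\Z_7$, and it
is a point exactly when $n\notin\{0,4,10,12\}$. The maps $v\mapsto\zeta v$ and
$v\mapsto v^9$ act by $n_k\mapsto n_{k+1}$ and $n_k\mapsto(9n)_{2k}$. They
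generate a group $G_{21}<\cG$ of order $21$ that acts freely on the points.
Consequently $G_{21}$ acts freely on the vertices, edges, mirror triangles,
facets and cells of $\cK$. It cannot rotate a colored triangle, whose sides have
different colors. So it acts freely on $\widehat\cK$, and we put
\[
X_\Delta=\widehat\cK/G_{21}.
\]
This complex has $36$ cells and three vertices $P,Q,R$, the orbits of
$1_0,2_0,7_0$. Let $\sigma$ add one to all colors. Let $c$ act by
$v\mapsto v^{27}$, that is $n_k\mapsto n_{-k}$, and negate the colors. Then
$\sigma$ and $c$ generate an action of $S_3$ on $X_\Delta$.

\subsection{Edges, cells and a cocycle}

We name the directed edges of $\cK/G_{21}$ by the endpoints of their lifts:
\begin{center}
\begin{tabular}{ll}
from $1_0$: & $\e A\,1_3$, $\e B\,3_1$, $\e H\,2_0$, $\e I\,5_0$, $\e J\,2_1$,
$\e K\,6_1$, $\e L\,6_2$, $\e M\,5_3$, $\e N\,7_2$, $\e O\,8_1$, $\e S\,8_2$,
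$\e T\,11_3$;\\
from $2_0$: & $\e C\,2_1$, $\e D\,6_2$, $\e U\,7_0$, $\e V\,8_0$, $\e W\,7_3$,
$\e X\,8_1$, $\e Y\,8_3$;\\
from $7_0$: & $\e E\,7_1$, $\e F\,7_3$, $\e G\,8_3$.
\end{tabular}
\end{center}
A prime denotes the image under $c$. The involution fixes $\e H,\e I,\e U,\e V$
and reverses $\e A,\e C,\e E,\e F$. These eight edges and the $14$ pairs $e,e'$
are all $36$ edges of $\cK/G_{21}$.

The lift of $e$ to $X_\Delta$ with color $\kappa$ is denoted $e_\kappa$, so that
$c(e_\kappa)=e'_{-\kappa}$. In $X_\Delta/\langle c\rangle$ we use unprimed names
only. For the eight letters just listed, $e_1$ and $e_2$ have the same image,
and we call it $e_1$. The four \emph{folded} edges
$\e{A_0},\e{C_0},\e{E_0},\e{F_0}$ are reversed by $c$ and become half-edges.

The complex $\cK/G_{21}$ has twelve cells: four invariant cells
$Z_1,Z_2,Z_4,Z_5$, and $Z_3,Z_6,Z_7,Z_8$ with their conjugates. Their vertices,
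numbered $1,\dots,8$, and their edges are listed in Tables~\ref{tab:vertices}
and~\ref{tab:edges} of the Appendix. We write $Z_j^s$ for the lift of $Z_j$ in
which the edge $12$ has color $s$. The invariant lifts are
$Z_1^1,Z_2^2,Z_4^1,Z_5^2$.

Since $G_{21}$ acts freely on the points, a triangle of $\cK/G_{21}$ is
determined by its directed sides. Table~\ref{tab:edges} shows further that two
triangles of $X_\Delta$ whose sides carry the same three letters lie in one
$S_3$-orbit; the orbits that are not reflected by $c$ are listed in
Table~\ref{tab:collapse}. In particular, a triangle of
$X_\Delta/\langle c\rangle$ is determined by the names of its three sides.

Define a $c$-invariant cochain $h$ by $h(e'_\kappa)=h(e_{-\kappa})$ and the
following values of $(h(e_0),h(e_1),h(e_2))$:
\begin{equation}\label{eq:cocycle}
\begin{array}{llllll}
\e{A,M,T}:&(0,-3,3)&\quad\e{C,E,F,W}:&(0,3,-3)&\quad\e{D,H,N,V,Y}:&(-2,1,1)\\
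\e L:&(2,-1,-1)&\quad\e{I,U}:&(6,-3,-3)&\quad\e{G,J,X}:&(4,-5,1)\\
\e{K,S}:&(-4,5,-1)&\quad\e B:&(-2,-5,7)&\quad\e O:&(2,5,-7).
\end{array}
\end{equation}
Table~\ref{tab:heights} gives a primitive of $h$, the \emph{height}, on one cell
from each $c$-orbit. So $h$ is a cocycle. It takes the value $1$ on the loop
$\e{D_1}$.

\begin{proposition}\label{prop:model}
There is a homeomorphism $X_\Delta\to X$ that makes $\sigma$ holomorphic and $c$
antiholomorphic. The induced PL structure on $Y$ is that of its smooth
structure.
\end{proposition}

\begin{proof}
The map $X_\Delta\to\cO$ has degree $3\cdot6048/21=864$. By
Lemmas~\ref{lem:orbifold} and~\ref{lem:stabilizers}, its local degree at every
point equals the order of the local group of $\cO$ at the image. It is
therefore an orbifold covering by a smooth compact ball quotient with
$\chi=864/288=3$. This surface is connected, since the Euler characteristic of
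each component is a positive multiple of $3$. The cocycle $h$ shows that
$b_1>0$, so the surface is $X$ by Theorem~\ref{thm:input}(b). The maps $\sigma$
and $c$ cover the identity and the complex conjugation of $\cO$.

The cell structure on $X$ is pulled back from a semialgebraic one, so it is
subanalytic. Normal coordinates for the ball metric along the fixed surface
make $Y$ a real analytic manifold and $X\to Y$ an analytic map. We thus get a
subanalytic triangulation of $Y$. Subanalytically homeomorphic compact
polyhedra are PL homeomorphic \cite{SY}, which gives the last claim.
\end{proof}

From now on $X=X_\Delta$. The three antiholomorphic involutions are conjugate,
so it suffices to study $c$. PL homeomorphic smooth four-manifolds are
diffeomorphic, so we may work in the PL category.

\section{A Morse function with one critical point}\label{sec:morse}

Subdivide the folded edges of $X$ at their midpoints, and cone each cell from
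its center. The resulting triangulation, in which simplices may have boundary
identifications, descends to $Y$. We define $f\colon Y\to\R/\Z$, affine on
simplices, from the heights of Table~\ref{tab:heights} as follows. For a small
$\varepsilon>0$, raise $Q$ by $2\varepsilon$ and $R$ by $4\varepsilon$, and put
the midpoint of each folded edge $\varepsilon$ above its ends. Put the center
of $Z_8^2$ at height $-\frac12$. In every other cell, put the center $\frac14$
above the third smallest of the eight tabulated heights. Then $f$ is
nonconstant on all edges, and $f_*\colon\pi_1(Y)\to\Z$ is an isomorphism
because $h(\e{D_1})=1$.

\subsection{The critical points}

The \emph{ascending} and \emph{descending links} of a vertex are the
subcomplexes of its link spanned by the directions in which $f$ increases and
decreases. We recall a standard fact of PL Morse theory \cite{BB,GKR}.

\begin{lemma}\label{lem:morse}
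Suppose that all ascending and descending links are nonempty and connected.
Then the level of each vertex $v$ meets its link in a connected surface, of
genus $g(v)$ say, and $\sum_vg(v)=\chi(Y)$. An interval of levels containing
only vertices with $g(v)=0$ has a product as its preimage.
\end{lemma}

\begin{proof}
The surface cuts the link $S^3$ into two pieces, which retract onto the
ascending and descending links. So it is connected, and the descending link has
Euler characteristic $1-g(v)$. Counting each simplex at its highest corner
gives the formula. If $g(v)=0$, both pieces are balls by Alexander's theorem.
Passing $v$ then attaches a four-ball along a three-ball.
\end{proof}

\begin{proposition}\label{prop:one}
The function $f$ has exactly one critical point, the center of $Z_8^2$. It
contributes a single $2$-handle.
\end{proposition}

\begin{proof}
In $Z_8^2$ the vertices $1,3,5,7$ lie above the center and $2,4,6,8$ below it.
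The link of the center is the join of these two squares. So this center is a
nondegenerate critical point of index two, with $g=1$. Since $\chi(Y)=1$, it
remains to verify the hypothesis of Lemma~\ref{lem:morse}.

\emph{Centers.} By Table~\ref{tab:heights}, in each cell the vertices above the
center span a connected complex containing an edge, and so do those below it.
This settles the centers. It also shows that, in an ascending or descending link
of $P$, $Q$ or $R$, a direction towards a center is adjacent to the direction of
an edge of the cell.

\emph{Midpoints.} The two halves of a folded edge have the same image in $Y$.
It is adjacent to every other vertex of the descending link of the midpoint, so
this link is connected. For the ascending link we list, by their other two
sides, the triangles on a folded edge whose third vertex lies above it:
\[
\begin{array}{lll}
\e{A_0}:&\e{N_1N_1,\ S_1S_1,\ O_1S_1}&\text{around $28$ in $Z_5^2$};\\
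\e{C_0}:&\e{L_2L_2,\ K_2L_2,\ Y_2Y_2,\ V_1X_2}&
 \text{around $46$ in $Z_2^2$ and $13$ in $Z_7^2$};\\
\e{E_0}:&\e{F_1F_1}&\text{around $46$ in $Z_7^2$};\\
\e{F_0}:&\e{T_1T_1,\ O_2O_2,\ U_1W_2,\ X_1X_1,\ E_1F_1}&
 \text{around $36$ in $Z_4^1$ and $47$ in $Z_7^0$}.
\end{array}
\]
The triangles in each row are joined to one another around the indicated edges.
Whenever a center lies above a folded edge of its cell, that cell contains one
of these triangles on that edge. So the ascending links are connected.

\emph{The vertices $P,Q,R$.} Every direction towards a midpoint is adjacent to
the direction of an unfolded edge on the same side. So it suffices to connect
the directions of the $54$ unfolded edges. Orient these upwards, and call $|h|$
their \emph{length}. Write $e=e^-+e^+$ for a triangle in which $e$ runs from
the lowest vertex to the highest, and $e^-$ followed by $e^+$ runs through the
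middle vertex. Such a triangle joins $e$ to $e^-$ in an ascending link, and $e$
to $e^+$ in a descending link. The tables contain the triangles
{\small
\[
\begin{array}{lllll}
\e{B_0=N_1+S_2}&\e{D_0=K_2+J_2}&\e{H_0=D_1+L_2}&\e{L_0=H_1+D_2}&\e{N_0=G_2+S_2}\\
\e{O_0=N_2+G_2}&\e{Y_0=S_2+J_2}&\e{A_1=O_0+S_2}&\e{C_1=D_0+D_2}&\e{E_1=S_2+O_0}\\
\e{F_1=N_0+N_1}&\e{I_1=D_0+K_2}&\e{M_1=D_0+L_2}&\e{M_2=H_1+D_0}&\e{T_1=Y_0+L_1}\\
\e{T_2=O_0+G_2}&\e{U_1=S_2+L_0}&\e{W_1=D_0+Y_2}&\e{W_2=Y_0+D_2}&\e{G_0=E_1+G_2}\\
\e{J_0=H_1+C_1}&\e{K_0=C_1+L_1}&\e{S_0=E_1+S_2}&\e{X_0=Y_1+E_1}&\e{B_1=A_1+B_0}\\
\e{G_1=G_2+G_0}&\e{J_1=C_1+H_0}&\e{K_1=L_0+C_1}&\e{O_1=H_1+X_0}&\e{S_1=N_1+G_0}\\
\e{X_1=E_1+Y_0}&\e{I_0=K_1+D_1}&\e{U_0=W_1+F_1}&\e{B_2=B_1+B_0}&\e{O_2=E_1+S_0}.
\end{array}
\]}%
They join every edge of length at least two, except $\e{V_0}$, to a shorter
edge at both of its ends. At its lower end, $\e{V_0}$ is joined to $\e{W_2}$ by
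$\e{W_2=V_0+D_1}$. At its upper end, it is joined to $\e{L_0}$ through the center
of $Z_7^0$: these are the edges $34$ and $38$, and the center lies below the
vertex $3$. By induction only the edges of length at most one remain. We use in
addition the triangles
{\small
\[
\begin{array}{lllll}
\e{H_1=M_0+D_1}&\e{J_2=M_0+D_1}&\e{N_2=M_0+X_2}&\e{N_2=J_2+W_0}&\e{N_1=T_0+G_2}\\
\e{V_1=W_0+G_2}&\e{V_1=D_2+W_0}&\e{Y_1=D_1+W_0}&\e{D_2=L_1+M_0}&\e{Y_2=K_2+T_0}\\
\e{Y_2=L_2+T_0}&\e{B_0=H_1+K_2}&\e{B_0=J_2+L_2}&\e{D_0=L_1+H_1}&\e{A_1=L_0+L_1}\\
\e{U_1=G_2+Y_0}&\e{W_1=D_0+V_1}&\e{W_2=V_0+D_1}&\e{X_0=Y_2+F_1}&\e{X_0=X_2+F_1}.
\end{array}
\]}%
They give the following paths. In each of the six links, the union of the paths
is connected and contains all edges of length at most one.
{\small
\[
\begin{array}{lll}
&\text{ascending}&\text{descending}\\
P&\e{T_0N_1B_0H_1M_0J_2,\ M_0N_2}&\e{K_2B_0L_2,\ B_0S_2A_1L_1}\\
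Q&\e{D_1Y_1X_0X_2,\ X_0Y_2L_2,\ Y_2K_2D_0L_1D_2V_1W_0}&\e{H_1D_1J_2,\ D_1W_2D_2M_0}\\
R&\e{G_2U_1S_2}&\e{N_1G_2V_1W_0N_2X_2,\ W_0Y_1,\ V_1W_1Y_2T_0}
\end{array}
\]}%
This completes the verification.
\end{proof}

\subsection{The belt circle}

Lift $f$ to a real function on the infinite cyclic cover $\widetilde Y$, and let
$\Sigma_t$ be its level sets. The critical values form $\frac12+\Z$. So the
region between $\Sigma_{0.6}$ and $\Sigma_{1.4}$ is a product, and the belt
circle of the $2$-handle at level $\frac12$ lies in $\Sigma_{0.6}$.

\begin{lemma}\label{lem:section}
Let $t\equiv\pm0.4\pmod1$. If the level $t$ separates a pair of opposite
vertices of a cell of $X$, then it meets the cell in a contractible set. If the
cell is $c$-invariant, the quotient of this set by $c$ is simply connected.
\end{lemma}

\begin{proof}
Radial projection from the center identifies the section with the part of
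$\partial Z$ on the other side of the level. That part retracts onto the span
of its vertices. The span is a cone, with apex the member of the separated pair
that it contains. In the invariant case $c$ has a fixed point in the section.
A path from a point to its conjugate is then homotopic to a path to the fixed
point followed by the mirror image of that path, and so it projects to a
trivial loop.
\end{proof}

\begin{proposition}\label{prop:belt}
The belt circle is null-homotopic in $\Sigma_{0.6}$.
\end{proposition}

\begin{proof}
We write $e(g)e^*$ for the arc of a level set that runs from the edge $e$ to the
edge $e^*$ inside the triangle with third side $g$. The belt circle is the
section of the cone from the center of $Z_8^2$ over the square $1357$. Moving the
cone point to the vertex $8$ deforms it to
\[
\gamma_0=\e{V_1(W_0)D_2(H_0)M_1(N_0)Y_2(E_0)V_1}.
\]
We apply the ten substitutions below, in order. In each row the two paths form
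a loop in one cell, at the stated level of Table~\ref{tab:heights}. The loop
crosses the listed edges of the cell, written with the lower vertex first. In
every row Lemma~\ref{lem:section} applies, so the two paths are homotopic.
{\small
\[
\begin{array}{rlrll}
&\text{cell}&\text{level}&\text{edges crossed}&\text{substitution}\\ \hline
1&Z_7^2&0.6&36,34,14,17,16&\e{Y_2(E_0)V_1\to Y_2(F_1)X_0(F_1)X_2(C_0)V_1}\\
2&Z_4^0&-2.4&81,82,87,85,83&\e{M_1(N_0)Y_2(F_1)X_0\to M_1(T_2)U_0(O_1)K_2(T_2)X_0}\\
3&Z_7^2&-1.4&58,57,52&\e{M_1(T_2)U_0(O_1)K_2\to M_1(B_0)K_2}\\
4&Z_6^0&1.6&32,35,36,38&\e{D_2(H_0)M_1(B_0)K_2\to D_2(D_1)D_0(J_2)K_2}\\
5&Z_8^1&0.6&18,16,14,12&\e{D_0(J_2)K_2(T_2)X_0\to D_0(D_2)C_1(V_1)X_0}\\
6&Z_6^1&-0.4&28,23,24,54,57,58&\e{D_2(D_1)D_0(D_2)C_1}\\
&&&&\quad\e{\to D_2(H_1)L_0(I_1)B_1(L_1)J_0(H_1)C_1}\\
7&Z_7^1&0.6&28,23,13,14,17,27,25&\e{B_1(L_1)J_0(H_1)C_1(V_1)X_0(F_1)X_2}\\
&&&&\quad\e{\to B_1(M_0)K_1(U_1)O_0(H_1)X_2}\\
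8&Z_3^0&-3.4&71,76,74&\e{B_1(M_0)K_1\to B_1(J_2)I_0(D_1)K_1}\\
9&Z_6^0&-1.4&74,76,78,72&\e{L_0(I_1)B_1(J_2)I_0(D_1)K_1\to L_0(C_1)K_1}\\
10&Z_2^0&-1.4&74,76,78,75&\e{L_0(C_1)K_1(U_1)O_0\to L_0(Y_1)T_2(G_2)O_0}
\end{array}
\]}%
In the first row the loop also contains the arc from $16$ to $36$. The
involution reflects the triangle $136$ and folds this arc in half, so the arc is
trivial in the level set of $Y$. The result of the substitutions is
\[
\gamma_1=\e{V_1(W_0)D_2(H_1)L_0(Y_1)T_2(G_2)O_0(H_1)X_2(C_0)V_1}\subset\Sigma_{0.6}.
\]
Here $\e{V_1,D_2,X_2}$ start at height $0$, and $\e{L_0,T_2,O_0}$ start at
height $-1$.

Now slide $\gamma_1$ upwards inside its triangles. The arc $\e{L_0(H_1)D_2}$
shrinks to the lift of $Q$ at height $1$, and $\e{O_0(H_1)X_2(C_0)V_1}$ shrinks
to the lift of $R$ at height $1$. The arc $\e{V_1(W_0)D_2}$ becomes the edge
$\e{W_0}$ between them. We reach a loop consisting of $\e{W_0}$ and two arcs, in
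the triangles $\e{T_2=L_0+Y_1}$ and $\e{T_2=O_0+G_2}$. The same loop is reached by
sliding
\[
\gamma_2=\e{G_2(O_0)T_2(L_0)Y_1(F_0)X_2(C_0)V_1(W_0)G_2}\subset\Sigma_{1.4}
\]
downwards. Indeed, $\e{Y_1(F_0)X_2}$ shrinks to $Q$, the arc $\e{X_2(C_0)V_1}$
becomes the half-edge $\e{C_0}$ traversed back and forth, and $\e{V_1(W_0)G_2}$
becomes $\e{W_0}$. So $\gamma_1$ and $\gamma_2$ are homotopic in the product
region. Three more applications of Lemma~\ref{lem:section} contract $\gamma_2$:
{\small
\[
\begin{array}{rlrll}
11&Z_2^0&-0.6&85,75,45,25&\e{G_2(O_0)T_2(L_0)Y_1\to G_2(E_1)G_0(U_1)Y_1}\\
12&Z_8^0&0.4&14,24,54,74&\e{X_2(C_0)V_1(W_0)G_2(E_1)G_0\to X_2(W_2)G_0}\\
13&Z_4^1&0.4&42,32,82,87&\e{X_2(W_2)G_0(U_1)Y_1(F_0)X_2}\to\text{constant}.
\end{array}
\]}%
In the last row the cell is invariant, and $c$ exchanges the edges $42$ and
$87$. Thus the belt circle is null-homotopic in the product region, and hence
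in $\Sigma_{0.6}$.
\end{proof}

\section{Completion of the proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
Let $W\subset\widetilde Y$ be the cobordism from $\Sigma_{-0.4}$ to
$\Sigma_{0.6}$. The deck transformation identifies its two ends with one closed
three-manifold $\Sigma$. By Proposition~\ref{prop:one}, $W$ is obtained from
either end by attaching one $2$-handle. Since $\widetilde Y$ is connected, so is
$\Sigma$. Both ends surject onto $\pi_1(W)$, and by Proposition~\ref{prop:belt}
the upper end maps isomorphically. We obtain a surjective endomorphism $\varphi$
of $\pi_1(\Sigma)$, and $\pi_1(\widetilde Y)$ is the direct limit of its
iterates. This limit is trivial because $\pi_1(Y)\cong\Z$. As $\pi_1(\Sigma)$ is
finitely generated, some power of $\varphi$ is trivial. That power is also
surjective, so $\pi_1(\Sigma)=1$.

By Perelman's theorem \cite{MT}, $\Sigma\cong S^3$. So $W$ is the trace of an
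integral surgery from $S^3$ to $S^3$. By Gordon and Luecke \cite{GL}, the
surgery is on the unknot with framing $\pm1$, and
$W\cong(S^3\times I)\#\pm\CP^2$. Every orientation preserving PL homeomorphism
of $S^3$ is isotopic to the identity, so gluing the ends gives
$Y\cong\pm\CP^2\#(S^1\times S^3)$. The sign is positive because $Y$ has
signature $1$. Proposition~\ref{prop:model} turns this PL homeomorphism into a
diffeomorphism.
\end{proof}

\subsection{The quotient by $S_3$}

The map $\sigma$ fixes $P,Q,R$ and the centers of six ordinary triangles. These
triangles are exchanged in pairs by $c$ and have the names $\e{BBB}$, $\e{DDD}$,
$\e{GGG}$. Their centers lie over the $A_2$ point of $\cO$, so they have type
$\frac13(1,2)$, and the vertices have type $\frac13(1,1)$. At a vertex, $S_3$
acts as the sum of two copies of its real two-dimensional representation. For a
suitable complex structure this is a complex reflection group, so the quotient
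is a manifold there. Hence $X/S_3$ is a PL manifold except at three points
$z_{\e B},z_{\e D},z_{\e G}$, each with link the lens space $S^3/\Z_3$.

The images of $\e{DDD}$ and $\e{GGG}$ are cones over the loops $\e D$ and $\e G$.
The triangles $\e{DVW}$ and $\e{GVW}$ form an annulus between these loops. So
\[
\cS=\e{DDD}\cup\e{DVW}\cup\e{GVW}\cup\e{GGG}
\]
is an embedded two-sphere through $z_{\e D}$ and $z_{\e G}$.

\begin{lemma}\label{lem:collapse}
The space $X/S_3$ is the union of a regular neighborhood of $\cS$ and a cone
neighborhood of $z_{\e B}$, glued along their boundaries.
\end{lemma}

\begin{proof}
The space $X/S_3$ has eight four-dimensional cells $Z_j$. For $j=1,2,4,5$ the
cell is the quotient of $Z$ by a half-turn about a plane, which is again a ball.
The $52$ orbits of tetrahedra are listed in Table~\ref{tab:collapse}. Delete the
interiors of $Z_6$, of the first tetrahedron in the table, and of $\e{BBB}$, and
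call the remaining complex $L$. The duals of the three deleted cells form a cone
over a circle with apex $z_{\e B}$. So the complement of a regular neighborhood
of $L$ is a cone neighborhood of $z_{\e B}$.

We collapse $L$ to $\cS$. First collapse the other seven four-cells through the
seven tetrahedra in part~I of the table. Each tetrahedron in part~II is
reflected by $c$, and we collapse its image through the fixed triangle. Next
collapse the $36$ tetrahedra of part~III in order, each through its first face.
This face is free, since it occurs in no later row. Each reflected triangle has
become a half-triangle, which now collapses through its fixed median. Besides
$\cS$, thirteen triangles remain. They collapse, in order, through the edges
written before them:
\[
\begin{gathered}
\e{L{:}LTY,\ \ M{:}MTW,\ \ U{:}GUY,\ \ T{:}KTX,\ \ K{:}KOW,\ \ I{:}INX,\ \ B{:}BNS,}\\
\e{H{:}HOX,\ \ S{:}AOS,\ \ N{:}JNW,\ \ O{:}JOV,\ \ X{:}CVX,\ \ Y{:}EVY}.
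\end{gathered}
\]
Finally collapse the four half-edges, and the edge $\e J$ from its free end $P$.
What remains is $\cS$.

A collapse does not change the regular neighborhood \cite[Chapter~3]{RS}. The
proof of this fact uses only the stars of the barycenters of the removed
simplices. Here these are manifold points, so it applies to $X/S_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
Let $N$ be a regular neighborhood of $\cS$. By Lemma~\ref{lem:collapse},
$\pi_1(\partial N)\cong\Z_3$. Near $z_{\e D}$ and $z_{\e G}$ the pair $(N,\cS)$
is $(D^2\times D^2,D^2\times0)/\Z_3$. Elsewhere $\cS$ is locally flat, except
possibly at $Q$ and $R$. So $\partial N$ arises from a Seifert space over $S^2$
with two exceptional fibers of order three, by replacing neighborhoods of two
regular fibers with the exteriors of the local knots at $Q$ and $R$. If one of
these knots were nontrivial, $\partial N$ would contain an incompressible torus.
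Hence both are trivial, and $N$ is an orbifold disc bundle over $S^2(3,3)$.

Let $r$ be its Euler number. Then $9|r|=|H_1(\partial N)|=3$. At both cone
points the weight on the normal plane is opposite to the weight on the tangent
plane, so $r\equiv-\frac23\pmod1$. Therefore $r=\frac13$. The image of a
coordinate line in $\CP^2/\Z_3$ has the same local weights and the same Euler
number, so its neighborhood is isomorphic to $N$. The complement of that
neighborhood is a cone neighborhood of the third singular point. Extending the
isomorphism over the cones gives $X/S_3\cong\CP^2/\Z_3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:covers}]
The $n$-fold cyclic cover of $Y$ is $(\#_n\CP^2)\#(S^1\times S^3)$, and we pull it
back to $X$. For the second claim, remove the three singular points from
$X/S_3$ and their six preimages from $X$. Pull back the triple cover
$\CP^2\to\CP^2/\Z_3$, and extend it over the six points to an unbranched cover
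$X'\to X$. In both cases the group action on $X$ lifts, with the stated
quotient. The covers are connected: $S_3$ fixes $P$, so the quotient maps are
surjective on fundamental groups.
\end{proof}

\appendix
\section{The tables}

The vertices $1,2,3,4$ of $Z$ are $(1,0),(0,1),(-1,1),(1,1)$, and $5,6,7,8$ are
their negatives. Table~\ref{tab:vertices} lists the cells whose vector $m$
represents $1_0$, $7_0$ or $2_0$. There are four for each $m$, including the
conjugates. To check a row, scale each vertex vector $p$ so that
$\langle p,m\rangle=\langle m,m\rangle$. Then
$\langle p,q\rangle/\langle m,m\rangle$ must equal $1+i\det(u,u')$, where
$u,u'\in\F_3^2$ are the positions of $p,q$. The products are
\[
\langle\theta^n\zeta^k,\theta^{n'}\zeta^{k'}\rangle
=\operatorname{Tr}(\theta^{n+n'}\zeta^{k-k'}).
\]
Here $\zeta^{\pm1}=-\theta\pm i\theta^5$, $\zeta^{\pm2}=-\theta^9\pm i\theta^6$
and $\zeta^{\pm4}=-\theta^3\pm i\theta^2$, and the traces of
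$\theta^0,\dots,\theta^{12}$ are
\[
0,\,-1,\,-1,\,-1,\,1,\,-1,\,-1,\,0,\,0,\,-1,\,1,\,0,\,1 .
\]

\begin{table}[ht]
\caption{The vertices of the cells.}\label{tab:vertices}
$\begin{array}{cc|cccccccc}
&m&1&2&3&4&5&6&7&8\\ \hline
Z_1&1_0&3_0&9_3&11_6&6_4&11_0&11_1&9_4&6_3\\
Z_2&1_0&9_0&7_3&9_1&2_3&8_0&2_4&9_6&7_4\\
Z_3&1_0&1_1&8_3&7_6&2_2&3_4&5_5&3_2&11_5\\
Z_4&7_0&3_0&8_6&7_2&2_5&9_0&7_5&8_1&2_2\\
Z_5&7_0&8_0&3_1&11_5&6_5&11_0&6_2&11_2&3_6\\
Z_6&7_0&1_1&6_3&2_1&6_6&3_3&9_6&1_4&5_4\\
Z_7&2_0&6_1&3_1&6_4&11_4&5_5&11_6&11_5&1_2\\
Z_8&2_0&2_4&2_5&1_4&8_5&7_2&9_6&7_1&5_1
\end{array}$
\end{table}

Table~\ref{tab:edges} is read off from Table~\ref{tab:vertices} by moving each
edge with $G_{21}$ until it starts at $1_0$, $2_0$ or $7_0$. Its columns are the
eight mirror triangles. The entry in column $abc$ lists the directed edges
$ab,bc,ca$, with lower case for a reversed edge. In $Z_j^s$ these edges have
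colors $s,s+1,s+2$. For example, in $Z_8^2$ the entry $\e{m'N'y'}$ says that
$83$, $35$, $58$ map to the edges $\e{M_1}$, $\e{N_0}$, $\e{Y_2}$ of $Y$.
Table~\ref{tab:heights} follows from Table~\ref{tab:edges} and
\eqref{eq:cocycle}.

\begin{table}[ht]
\caption{The edges of the cells.}\label{tab:edges}
$\begin{array}{c|cccccccc}
&342&786&128&564&613&257&471&835\\ \hline
Z_1&\e{y'm'N'}&\e{MYn}&\e{B'Ij'}&\e{fxX'}&\e{sS'E}&\e{Nn'A}&\e{ibJ}&\e{X'fx}\\
Z_2&\e{KUo}&\e{O'uk'}&\e{S'Es}&\e{ycY'}&\e{laL'}&\e{G't'S}&\e{laL'}&\e{s'Tg}\\
Z_3&\e{w'Xg'}&\e{O'uk'}&\e{SG't'}&\e{LDm}&\e{m'N'y'}&\e{n'AN}&\e{ibJ}&\e{G't'S}\\
Z_4&\e{w'Xg'}&\e{x'WG}&\e{N'y'm'}&\e{O'uk'}&\e{tT'F}&\e{tT'F}&\e{YnM}&\e{UoK}\\
Z_5&\e{vjO}&\e{o'J'V}&\e{n'AN}&\e{ycY'}&\e{WGx'}&\e{S'Es}&\e{Xg'w'}&\e{S'Es}\\
Z_6&\e{D'Cd}&\e{Ij'B'}&\e{LDm}&\e{B'Ij'}&\e{BHk}&\e{hb'K'}&\e{laL'}&\e{DmL}\\
Z_7&\e{Vo'J'}&\e{tT'F}&\e{hb'K'}&\e{W'ew}&\e{ycY'}&\e{KUo}&\e{fxX'}&\e{LDm}\\
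Z_8&\e{Ovj}&\e{vjO}&\e{CdD'}&\e{s'Tg}&\e{K'hb'}&\e{W'ew}&\e{g'w'X}&\e{m'N'y'}
\end{array}$
\end{table}

\begin{table}[ht]
\caption{The heights of the vertices $1,\dots,8$ in the twenty cells of $Y$.}
\label{tab:heights}
{\small\setlength{\arraycolsep}{3.5pt}
$\begin{array}{c|rrrrrrrr@{\qquad}c|rrrrrrrr}
Z_1^0&0&-2&-1&1&-4&-4&-5&-5&Z_5^2&0&-1&4&3&4&3&4&-1\\
Z_1^1&0&7&5&4&8&5&7&4&Z_6^0&0&2&1&-1&4&2&-3&3\\
Z_2^0&0&-4&3&-1&0&2&-3&-1&Z_6^1&0&-1&1&2&-2&5&3&0\\
Z_2^2&0&5&0&-1&0&-1&0&5&Z_6^2&0&-1&-2&-1&-2&-7&0&-3\\
Z_3^0&0&-4&1&1&-2&0&-5&-3&Z_7^0&0&2&-3&-5&-2&-2&-5&-5\\
Z_3^1&0&5&1&4&4&3&7&0&Z_7^1&0&-1&3&4&4&1&1&4\\
Z_3^2&0&-1&-2&-5&-2&-3&-2&3&Z_7^2&0&-1&0&1&-2&1&4&1\\
Z_4^0&0&-2&3&3&-2&0&1&-3&Z_8^0&0&0&-1&1&0&4&-3&-1\\
Z_4^1&0&1&-3&0&4&-3&1&0&Z_8^1&0&3&-1&4&0&1&3&2\\
Z_5^0&0&2&-5&-3&-2&0&1&-1&Z_8^2&0&-3&2&-5&0&-5&0&-1
\end{array}$}
\end{table}

In Table~\ref{tab:collapse}, the symbol $j{:}abcd$ is the facet $abcd$ of $Z_j$.
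Each face is named by its three letters. The reflected triangles are those in
which exactly two letters agree, and they are marked $*$. For a reflected
tetrahedron we list its only unreflected face. The table accounts for all
$(96+8)/2=52$ orbits of tetrahedra, and it also shows where each triangle used
in Section~\ref{sec:morse} can be found, apart from the reflected ones.

\begin{table}[ht]
\caption{The tetrahedra of $X/S_3$, in the order of the collapse.}
\label{tab:collapse}
{\small\ttfamily
\begin{tabular}{rll@{\qquad}rll}
\toprule
\multicolumn{6}{l}{\normalfont Deleted with $Z_6$:}\\
&6:5678&BBB BIJ BIL BJL\\
\midrule
\multicolumn{6}{l}{\normalfont I. Free facets of the remaining four-cells:}\\
$Z_3$&6:1278&AIM AKL DIK DLM&$Z_2$&6:1247&AKL CKL * *\\
$Z_1$&6:1678&AIM BIJ BJM *&$Z_4$&1:2345&FXY MNX MNY *\\
$Z_7$&6:2457&BHK BJL CHJ CKL&$Z_5$&1:1346&EXY JSX JSY *\\
$Z_8$&6:2345&CHJ DHM DJM *\\
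\midrule
\multicolumn{6}{l}{\normalfont II. Reflected tetrahedra:}\\
&1:4567&INX&&7:4567&FUW\\
&2:1368&LSU&&7:1247&HOX\\
&6:1234&DHL&&8:1278&DVW\\
&6:1467&BIL&&8:2457&GVW\\
\midrule
\multicolumn{6}{l}{\normalfont III. Tetrahedra collapsed through their first face:}\\
1&6:1346&BIL BHK DHL DIK&19&2:2457&LSU GST GUY LTY\\
2&6:1238&DHL DDD DHM DLM&20&3:2345&MNX GNT GWX MTW\\
3&3:1467&DIK BIJ BKM DJM&21&3:1368&MNY GNT GUY MTU\\
4&1:2457&AIM INX MNX *&22&4:1346&MTU FUW MTW *\\
5&1:1238&BIJ BNS INX JSX&23&4:3456&FUW KOU KOW *\\
6&6:3568&BJL BKM DJK DLM&24&2:2345&KOU GOT GUY KTY\\
7&3:1678&BKM BOT KOU MTU&25&3:1238&GNT GGG GNS GST\\
8&3:3456&DLM DWY LTY MTW&26&2:2578&GST EOS GOT *\\
9&6:1368&DHM BHK BJM DJK&27&4:2345&GOT GWX KOW KTX\\
10&7:1234&CHJ CVX HOX JOV&28&4:2457&KTY FXY KTX *\\
11&3:1346&DJM DWY JNW MNY&29&1:3456&FXY EXY * *\\
12&7:1278&BHK BOT HOX KTX&30&3:1234&JSX GNS GWX JNW\\
13&7:2345&DJK DVW JOV KOW&31&5:2345&JSY EOS EVY JOV\\
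14&7:3456&DWY DVW EVY *&32&5:3456&EXY CVX EVY *\\
15&1:1234&BJM BNS JSY MNY&33&2:1238&EOS AOS * *\\
16&3:1278&BOT BNS GNO GST&34&3:2578&GNS AOS GNO *\\
17&2:1234&AKL AOS KOU LSU&35&5:1234&GNO GVW JNW JOV\\
18&2:3456&CKL KTY LTY *&36&5:1346&GWX CVX GVW *\\
\bottomrule
\end{tabular}}
\end{table}

\clearpage

\end{document}
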